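\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath}

\title[Spherical codes with inner products in an interval]{\bf A short proof of the Levenshtein-type and energy bounds for spherical codes with inner products in an interval}
\author{Claude}
\date{Autonomous unpublished manuscript}


\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Boyvalenkov, Dragnev, Hardin, Saff, and Stoyanova on the cardinality and the energy of spherical codes with inner products in a prescribed interval. The Cohn--Kumar theorem on partial products, on which the known argument rests, is replaced by a one-line identity for a finitely supported positive measure, and the interlacing analysis is no longer needed. The method also shows that the $\ell$-strengthened Krein condition can be weakened to the requirement that the left endpoint $\ell$ lie below the smallest zero of a Gegenbauer polynomial.
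\end{abstract}

\maketitle

\section{Introduction}

Levenshtein's bounds on the size of codes \cite{Lev} and the universal optimality theorem of Cohn and Kumar \cite{CK} are governed by the same quadrature formulas. Boyvalenkov, Dragnev, Hardin, Saff, and Stoyanova turned this connection into universal lower bounds on energy \cite{BDHSS-CA}, and in \cite{BDHSS} they extended both kinds of bounds to codes whose inner products are also restricted from below. Our purpose is to simplify the proof of their main result, \cite[Theorem 4.7]{BDHSS}.

Fix $n\geq 2$. A {\em spherical code} is a nonempty finite subset $C$ of the unit sphere $\mathbb{S}^{n-1}\subset\mathbb{R}^n$, and its {\em inner products} are the numbers $\langle x,y\rangle$ for distinct $x,y\in C$. For $-1\leq \ell<s<1$, let $\mathcal{A}(n;[\ell,s])$ be the largest size of a code with all inner products in $[\ell,s]$. A function $h\in C^\infty[-1,1)$ is {\em absolutely monotone} if $h^{(j)}\geq 0$ for all $j\geq 0$. We write $\mathcal{E}(n,M,\ell;h)$ for the infimum of the {\em energy}
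\[ E(C;h):=\sum_{x,y\in C,\ x\neq y}h(\langle x,y\rangle) \]
over the $M$-point codes with all inner products in $[\ell,1)$.

Let $\mu$ be the probability measure on $[-1,1]$ proportional to $(1-t^2)^{(n-3)/2}\,dt$, and let $P_i=P_i^{(n)}$ be its orthogonal (Gegenbauer) polynomials, with $P_i(1)=1$. Every real polynomial has an expansion
\[ u=\sum_{i=0}^{\deg u}u_iP_i,\qquad u_0=\int u\,d\mu. \]
We write $u\in\mathcal{F}_{\geq}$, and call $u$ {\em positive definite}, if these coefficients are all nonnegative; if they are all positive, we write $u\in\mathcal{F}_{>}$. The matrices $(P_i(\langle x,y\rangle))_{x,y\in C}$ are positive semidefinite \cite{Sch}, so that $|C|u(1)+E(C;u)\geq u_0|C|^2$ for $u\in\mathcal{F}_{\geq}$. This gives the linear programming bounds \cite{DGS,KL,Y}
\begin{align}
\mathcal{A}(n;[\ell,s])&\leq f(1)/f_0 &&\text{for } f\in\mathcal{F}_{n,\ell,s}, \label{LP1}\\
\mathcal{E}(n,M,\ell;h)&\geq M(Mg_0-g(1)) &&\text{for } g\in\mathcal{G}_{n,\ell;h}, \label{LP2}
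\end{align}
where
\begin{align*}
\mathcal{F}_{n,\ell,s}&:=\{f\in\mathcal{F}_{\geq}:\ f_0>0,\ f\leq 0 \text{ on } [\ell,s]\},\\
\mathcal{G}_{n,\ell;h}&:=\{g\in\mathcal{F}_{\geq}:\ g_0>0,\ g\leq h \text{ on } [\ell,1)\}.
\end{align*}

In \cite{BDHSS}, $f$ is a Levenshtein-type polynomial and $g$ is a Hermite interpolant to $h$ at the zeros of $f$. These zeros are located by two successive Christoffel--Darboux constructions, each with its own interlacing theorem. The main difficulty is the positive definiteness of $g$. It is handled by expanding $g$ in Newton's partial products \cite[Lemma 10]{CW} and invoking \cite[Theorem 3.1]{CK}, which says that a quasi-orthogonal polynomial with some of its largest zeros removed has a positive orthogonal expansion. That theorem is proved by an induction through signed measures; another proof, by discrete Sturm oscillation theory, is given in \cite{GIT}. The later treatments known to us also go through partial products; see \cite[Appendix]{BBDHSS} for $\ell=-1$ and \cite{BCDG} for codes that avoid an interval.

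We use neither partial products nor interlacing. It is classical that an absolutely monotone function has nonnegative coefficients in the orthogonal polynomials of any positive measure. Our observation is that this should be applied to a measure carried by the interpolation nodes, since such a measure does not distinguish a function from its Lagrange interpolant. Two Lagrange interpolants then make up $g$. Apart from \eqref{LP1} and \eqref{LP2}, the proof of the bounds quotes only Gaussian quadrature.

The paper is arranged as follows. Section 2 contains the observation just described, Section 3 produces the nodes and the measure on them, and Section 4 proves the theorem of \cite{BDHSS} (Theorem \ref{main} below). Section 5 is not needed for that proof. There we replace its Krein-type hypothesis, which is checked numerically in \cite{BDHSS}, by a weaker and explicit one.

\section{Absolutely monotone functions and discrete orthogonal polynomials}

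Let $\mathcal{P}_m$ be the space of real polynomials of degree at most $m$, with $\mathcal{P}_{-1}=\{0\}$. Two measures {\em agree on} $\mathcal{P}_m$ if they give the same integral to each of its members. The {\em orthogonal polynomial} of degree $j$ of a signed measure $\nu$ will mean the monic polynomial of degree $j$ that is $\nu$-orthogonal to $\mathcal{P}_{j-1}$. It exists and is unique when $\int u^2\,d\nu>0$ for all nonzero $u\in\mathcal{P}_{j-1}$, and it is the same for measures that agree on $\mathcal{P}_{2j-1}$. We recall one standard fact \cite[Section 3.3]{Sze}.

\begin{itemize}
\item[(Z)] If the support of a positive measure is compact and has more than $j$ points, then its orthogonal polynomial $q$ of degree $j$ has $j$ simple zeros, all interior to the convex hull of the support.
\end{itemize}

\noindent Otherwise the sign changes of $q$ inside the hull would be the zeros of some $u\in\mathcal{P}_{j-1}$ for which $qu$ has a positive integral.

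For a polynomial $w$ with all zeros in $[-1,1)$, let $H(w;h)\in\mathcal{P}_{\deg w-1}$ be the Hermite interpolant to $h$ at the zeros of $w$, counted with multiplicity. The first lemma is \cite[Proposition 2.2]{CK} (see also \cite[Section 4]{CW}); we include its proof.

\begin{lemma}\label{division}
If $h$ is absolutely monotone and $w$ is monic with all zeros in $[-1,1)$, then $h=H(w;h)+w\varphi$ with $\varphi$ absolutely monotone.
\end{lemma}

{\it Proof.} For $w=t-z$ take $\varphi(t)=\int_0^1h'(z+\theta(t-z))\,d\theta$. Repeating this step for each linear factor of $w$ gives $h=r+w\varphi$ with $\varphi$ absolutely monotone and $\deg r<\deg w$, and then $r=H(w;h)$. \hfill $\Box$

\medskip

The next lemma takes the place of \cite[Theorem 3.1]{CK}.

\begin{lemma}\label{key}
Let $\sigma$ be a positive measure with support $\{\beta_1<\dots<\beta_k\}\subset[-1,1)$, let $q_0,\dots,q_{k-1}$ be its orthogonal polynomials, and let $\pi(t)=\prod_{i=1}^k(t-\beta_i)$. If $h$ is absolutely monotone, then $H(\pi;h)$ is a nonnegative combination of $q_0,\dots,q_{k-1}$. So is $\pi(t)/(t-\beta_k)$.
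\end{lemma}

{\it Proof.} The coefficient of $q_j$ in $u\in\mathcal{P}_{k-1}$ has the sign of $\int uq_j\,d\sigma$. By (Z) the zeros of $q_j$ lie in $(\beta_1,\beta_k)$, so Lemma \ref{division} gives $h=r+q_j\varphi$ with $r\in\mathcal{P}_{j-1}$ and $\varphi\geq0$. Since $H(\pi;h)=h$ on the support of $\sigma$,
\[ \int H(\pi;h)\,q_j\,d\sigma=\int h\,q_j\,d\sigma=\int \varphi\,q_j^2\,d\sigma\geq 0. \]
For $u=\pi/(t-\beta_k)$ only the point $\beta_k$ contributes to $\int uq_j\,d\sigma$, and both $u$ and $q_j$ are positive there. \hfill $\Box$

\section{Construction of the nodes and the quadrature formula}

Fix $k\geq1$. As in \cite{BDHSS}, we use the measures
\[ d\chi:=(1-t)\,d\mu,\qquad d\nu_\ell:=(t-\ell)\,d\chi,\qquad d\nu_{\ell,s}:=(s-t)\,d\nu_\ell. \]
Let $P_j^{1,0}$ be the orthogonal polynomial of degree $j$ of $\chi$, rescaled to equal $1$ at $t=1$, and let $t_{j,1}^{1,0}<\dots<t_{j,j}^{1,0}$ be its zeros. In this section we assume that
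\[ -1\leq\ell<t_{k,1}^{1,0},\qquad t_{k,k}^{1,0}<s<1. \]

By Gaussian quadrature \cite[Theorems 3.4.1 and 3.4.2]{Sze}, $\chi$ agrees on $\mathcal{P}_{2k-1}$ with a positive measure $\chi_k$ whose support is the zero set of $P_k^{1,0}$. Hence $\nu_\ell$ agrees with $(t-\ell)\chi_k$ on $\mathcal{P}_{2k-2}$, and $\nu_{\ell,s}$ agrees with $(t-\ell)(s-t)\chi_k$ on $\mathcal{P}_{2k-3}$. Both of these discrete measures are positive and have $k$ points of support, all in $(\ell,s)$. (This is the device of \cite[Lemma 2.2]{BDHSS}; we use it to locate the nodes as well.)

The first measure shows that
\begin{equation}\label{posdef}
\int u^2\,d\nu_\ell>0\qquad\text{for all nonzero } u\in\mathcal{P}_{k-1}.
\end{equation}
Thus $\nu_\ell$ has orthogonal polynomials $q_0,\dots,q_k$, which do not depend on $s$. The largest real zero of $q_k$ is denoted by $t_{k,k}^{1,\ell}$. The second measure and (Z) show that $\nu_{\ell,s}$ has an orthogonal polynomial $R$ of degree $k-1$, with simple zeros $\beta_1<\dots<\beta_{k-1}$ in $(\ell,s)$. Put
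\[ \beta_0:=\ell,\qquad \beta_k:=s,\qquad \beta_{k+1}:=1,\qquad \pi(t):=(t-s)R(t)=\prod_{i=1}^k(t-\beta_i). \]
In the notation of \cite{BDHSS} we have $P_j^{1,\ell}=q_j/q_j(1)$ and $P_{k-1}^{1,\ell,s}=R/R(1)$, and the {\em Levenshtein-type polynomial} is
\begin{equation}\label{deff}
f_{2k}^{(n,\ell,s)}(t):=(t-\ell)(t-s)\left(P_{k-1}^{1,\ell,s}(t)\right)^2=\frac{(t-\ell)\,\pi(t)\,R(t)}{R(1)^2}.
\end{equation}
The {\em weights} $\rho_0,\dots,\rho_{k+1}$ are the $\mu$-integrals of the Lagrange basis polynomials for the nodes $\beta_0,\dots,\beta_{k+1}$.

Part (a) below is the quadrature formula of \cite[Theorem 3.2]{BDHSS}, with the usual proof.

\begin{lemma}\label{quad}
{\rm (a)} For every $u\in\mathcal{P}_{2k}$ we have $u_0=\sum_{i=0}^{k+1}\rho_iu(\beta_i)$.

{\rm (b)} The measure $\nu_\ell$ agrees on $\mathcal{P}_{2k-2}$ with a positive measure $\sigma$ whose support is $\{\beta_1,\dots,\beta_k\}$. In particular, $q_0,\dots,q_{k-1}$ are the orthogonal polynomials of $\sigma$.

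{\rm (c)} If $s\leq t_{k,k}^{1,\ell}$, then $\pi=q_k+cq_{k-1}$ with $c\geq0$.
\end{lemma}

{\it Proof.} By the definition of $R$, the polynomial $\pi$ is $\nu_\ell$-orthogonal to $\mathcal{P}_{k-2}$.

(a) Write $u=(1-t)(t-\ell)\pi v+r$ with $v\in\mathcal{P}_{k-2}$ and $r\in\mathcal{P}_{k+1}$. The first term contributes zero to both sides, and the formula holds for $r$ by the definition of the weights.

(b) By (a), $\nu_\ell$ agrees on $\mathcal{P}_{2k-2}$ with $\sigma:=\sum_{i=1}^k\rho_i(1-\beta_i)(\beta_i-\ell)\delta_{\beta_i}$. Taking $u=\pi/(t-\beta_i)$ in \eqref{posdef} shows that the mass at $\beta_i$ is positive.

(c) The difference $\pi-q_k\in\mathcal{P}_{k-1}$ is $\nu_\ell$-orthogonal to $\mathcal{P}_{k-2}$, so it equals $cq_{k-1}$ for some $c$. At $z=t_{k,k}^{1,\ell}\geq\beta_k$ we get $cq_{k-1}(z)=\pi(z)\geq0$, while $q_{k-1}(z)>0$ by (b) and (Z). \hfill $\Box$

\section{The bounds on cardinality and energy}

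The hypothesis of the theorem is the following variant of a condition of Levenshtein \cite{Lev}.

\begin{definition}[{\cite[Definition 4.1]{BDHSS}}]
The {\em $\ell$-strengthened Krein condition} is the requirement that $(t-\ell)P_i^{1,\ell}P_j^{1,\ell}\in\mathcal{F}_{>}$ for $0\leq i\leq k$ and $0\leq j\leq k-1$.
\end{definition}

We can now prove \cite[Theorem 4.7]{BDHSS}. The endpoint $s=t_{k,k}^{1,\ell}$, which is left out there, needs no extra work. We set aside only the potential $h\equiv0$, for which $g=0$ and \eqref{bound2} is trivial.

\begin{theorem}\label{main}
Let $-1\leq\ell<t_{k,1}^{1,0}$ and $t_{k,k}^{1,0}<s\leq t_{k,k}^{1,\ell}$, and suppose that the $\ell$-strengthened Krein condition is satisfied. Then $f:=f_{2k}^{(n,\ell,s)}$ lies in $\mathcal{F}_{n,\ell,s}$ and
\begin{equation}\label{bound1}
\mathcal{A}(n;[\ell,s])\leq\frac{f(1)}{f_0}=\frac{1}{\rho_{k+1}}.
\end{equation}
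If, moreover, $h\not\equiv0$ is absolutely monotone and $M=f(1)/f_0$, then $g:=H((t-s)f;h)$ lies in $\mathcal{G}_{n,\ell;h}$ and
\begin{equation}\label{bound2}
\mathcal{E}(n,M,\ell;h)\geq M(Mg_0-g(1))=M^2\sum_{i=0}^k\rho_ih(\beta_i).
\end{equation}
\end{theorem}

{\it Proof.} Members of $\mathcal{F}_{>}$ are positive on $[1,\infty)$. Applied to $(t-\ell)P_i^{1,\ell}$, this shows that $P_i^{1,\ell}$ is a positive multiple of $q_i$ and that $s\leq t_{k,k}^{1,\ell}<1$. So Section 3 applies, and the polynomials
\begin{equation}\label{gen}
1\quad\text{and}\quad (t-\ell)\,q_i\,q_j\qquad(0\leq i\leq k,\ \ 0\leq j\leq k-1)
\end{equation}
are positive definite with positive zeroth coefficient. The same is then true of every nonzero member of the convex cone $\mathcal{K}$ that they generate.

Apply Lemma \ref{division} three times, dividing by $t-\ell$, by $\pi$, and by $\pi$ again:
\[ h=h(\ell)+(t-\ell)\varphi_1,\qquad \varphi_1=A+\pi\varphi_2,\qquad \varphi_2=B+\pi\varphi_3. \]
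Here the $\varphi_i$ are absolutely monotone, $A=H(\pi;\varphi_1)$, and $B=H(\pi;\varphi_2)$. Since $(t-s)f$ is a constant multiple of $(t-\ell)\pi^2$, the uniqueness of the interpolant in $\mathcal{P}_{2k}$ gives
\begin{equation}\label{split}
g=h(\ell)+(t-\ell)A+(t-\ell)\pi B,\qquad h-g=(t-\ell)\pi^2\varphi_3.
\end{equation}
Hence $g\leq h$ on $[\ell,1)$. Also $f\leq0$ on $[\ell,s]$, by \eqref{deff}.

By Lemmas \ref{key} and \ref{quad}(b), each of $R$, $A$, $B$ is a nonnegative combination of $q_0,\dots,q_{k-1}$. By Lemma \ref{quad}(c), $\pi$ is a nonnegative combination of $q_{k-1}$ and $q_k$. Therefore \eqref{deff} and \eqref{split} exhibit $f$ and $g$ as members of $\mathcal{K}$.

Clearly $f\neq0$. If $g=0$, then $h(s)=0$, so $h$ vanishes on $[-1,s]$; this forces $h\equiv0$, because absolutely monotone functions are analytic \cite[Ch.~IV, Theorem 3a]{W}. Thus $f\in\mathcal{F}_{n,\ell,s}$ and $g\in\mathcal{G}_{n,\ell;h}$, and the two inequalities follow from \eqref{LP1} and \eqref{LP2}. Finally, Lemma \ref{quad}(a) gives
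\[ f_0=\rho_{k+1}f(1),\qquad g_0=\rho_{k+1}g(1)+\sum_{i=0}^k\rho_ih(\beta_i), \]
which yields $M=1/\rho_{k+1}$ and the two equalities. \hfill $\Box$

\begin{remark}
The treatment of $f$ through the factorization \eqref{deff} is Levenshtein's, as adapted in \cite[Theorem 4.6]{BDHSS}. Dividing by one block of nodes at a time, as in \eqref{split}, goes back to Cohn and Kumar \cite{CK}. The intermediate results of \cite{BDHSS} carry further assumptions, such as $\ell>t_{k+1,1}^{1,0}$ and $P_k^{1,\ell}(s)/P_{k-1}^{1,\ell}(s)>P_k^{1,\ell}(\ell)/P_{k-1}^{1,\ell}(\ell)$; these have not been used here.
\end{remark}

\section{Complements and an example}

\subsection{Removing the $\ell$-strengthened Krein condition}

Lemma \ref{key} holds for every positive measure on the nodes, and a different choice of measure makes the Krein-type hypothesis unnecessary. Let $t_{j,1}<\dots<t_{j,j}$ be the zeros of $P_j$. We need three more classical facts.

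\begin{itemize}
\item[(i)] The class $\mathcal{F}_{\geq}$ is closed under multiplication \cite{Gas}.
\item[(ii)] For $j\geq1$ we have $t_{j+1,1}<t_{j,1}^{1,0}<t_{j+1,2}$ and $t_{j,j}^{1,0}<t_{j+1,j+1}$ (see \cite[Lemma 5.29]{Lev}).
\item[(iii)] Let $\tau$ be a positive measure on $[-1,1]$ with more than $j$ points of support and with orthogonal polynomials $e_0,\dots,e_j$. Then the orthogonal polynomial of degree $j$ of $(1-t)\tau$ is a combination of $e_0,\dots,e_j$ with positive coefficients. In particular, $P_j^{1,0}\in\mathcal{F}_{>}$.
\end{itemize}

\noindent For (iii), note that $K=\sum_{i\leq j}e_i(1)e_i/\int e_i^2\,d\tau$ satisfies $\int Ku\,d\tau=u(1)$ on $\mathcal{P}_j$. So $K$ is $\tau$-orthogonal to $(1-t)\mathcal{P}_{j-1}$, and $e_i(1)>0$ by (Z).

\begin{lemma}\label{first}
Let $-1\leq\ell<t_{k,1}^{1,0}$ and $0\leq j\leq k$. Then $(t-\ell)q_j\in\mathcal{F}_{>}$ if and only if $\ell<t_{j+1,1}$. In particular, the $\ell$-strengthened Krein condition implies $\ell<t_{k+1,1}$.
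\end{lemma}

{\it Proof.} The $\chi$-orthogonal complement of $\mathcal{P}_{j-1}$ in $\mathcal{P}_{j+1}$ is two-dimensional and contains $P_{j+1}$, $P_j^{1,0}$, and $(t-\ell)q_j$. Hence
\begin{equation}\label{twoterm}
(t-\ell)q_j=a_j\left(P_{j+1}+b_jP_j^{1,0}\right),\qquad a_j>0,\quad b_j=-P_{j+1}(\ell)/P_j^{1,0}(\ell).
\end{equation}
By (iii) this lies in $\mathcal{F}_{>}$ exactly when $b_j>0$. The point $\ell$ is to the left of all zeros of $P_j^{1,0}$ and, by (ii), of all zeros of $P_{j+1}$ except possibly the first. So $b_j$ has the sign of $t_{j+1,1}-\ell$. \hfill $\Box$

\begin{lemma}\label{second}
If $-1\leq\ell<t_{k+1,1}$, then the orthogonal polynomials $p_0,\dots,p_{k-1}$ of $(1-t)(\ell^2-t^2)\mu$ exist and lie in $\mathcal{F}_{>}$.
\end{lemma}

{\it Proof.} The zeros of $P_{k+1}$ lie in $(\ell,|\ell|)$. By Gaussian quadrature, $(\ell^2-t^2)\mu$ agrees on $\mathcal{P}_{2k-1}$ with a positive measure $\tau$ whose support consists of these $k+1$ zeros. So the $p_j$ are the orthogonal polynomials of $(1-t)\tau$. For $j\leq k-1$ put
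\[ E_j(t):=\sum_{0\leq m\leq j,\ j-m\ \mathrm{even}}\frac{P_m(|\ell|)}{\int P_m^2\,d\mu}\,P_m(t), \]
a sum with positive coefficients. For $0\leq r<j$ the integral $\int E_j\,t^r(\ell^2-t^2)\,d\mu$ vanishes. Indeed, if $j-r$ is odd, then the integrand is odd. If $j-r$ is even, then $t^r(\ell^2-t^2)$ is a combination of the $P_m$ that occur in $E_j$, and the integral is its value at $|\ell|$. Thus $E_j$ is a positive multiple of the orthogonal polynomial of degree $j$ of $\tau$, and (iii) completes the proof. \hfill $\Box$

\begin{theorem}\label{nokrein}
All conclusions of Theorem \ref{main} hold whenever $-1\leq\ell<t_{k+1,1}$ and $t_{k,k}^{1,0}<s\leq t_{k,k}^{1,\ell}$.
\end{theorem}

{\it Proof.} By (ii) and Lemma \ref{first}, we have $\ell<t_{k,1}^{1,0}$ and $(t-\ell)q_i\in\mathcal{F}_{>}$ for all $i\leq k$. Since $P_0,\dots,P_{k+1}$ are positive on $[|\ell|,\infty)$, so is $q_k$, and hence $s<|\ell|\leq1$. Therefore $(|\ell|-t)\sigma$ is a positive measure with support $\{\beta_1,\dots,\beta_k\}$. It agrees on $\mathcal{P}_{2k-3}$ with $(|\ell|-t)\nu_\ell=(1-t)(\ell^2-t^2)\mu$, so its orthogonal polynomials are $p_0,\dots,p_{k-1}$. By Lemma \ref{key}, the polynomials $R$, $A$, $B$ are nonnegative combinations of these.

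By Lemma \ref{second} and (i), each product $(t-\ell)q_i\cdot p_j$ is positive definite, and its zeroth coefficient is positive because both factors lie in $\mathcal{F}_{>}$. The proof of Theorem \ref{main} now goes through with $p_j$ in place of $q_j$ in \eqref{gen}. \hfill $\Box$

\subsection{On the range of $\ell$}

For every $k\geq2$, Theorem \ref{nokrein} covers values of $\ell$ that Theorem \ref{main} does not. At $\ell=t_{k+1,1}$ we have $b_k=0$, and $q_1=t-z$ with $z=-(1+\ell)/(1+n\ell)>0$. So the coefficient of $P_{k+1}$ in $(t-\ell)q_kq_1=a_k(t-z)P_{k+1}$ is $-a_kz<0$. By continuity, the $\ell$-strengthened Krein condition also fails for slightly smaller $\ell$. For instance, when $n=10$ and $k=2$, the computations in \cite[Section 5.1]{BDHSS} support the condition up to about $-0.520$, whereas $t_{3,1}=-1/2$.

The threshold $t_{k+1,1}$ cannot be raised. If $\ell$ is slightly larger, then $b_k<0$, and $t_{k,k}^{1,\ell}$ is close to $t_{k+1,k+1}\in(t_{k,k}^{1,0},1)$. For $s=t_{k,k}^{1,\ell}$ we have $\pi=q_k$, so Lemma \ref{quad}(a) and \eqref{twoterm} give
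\[ \rho_{k+1}(1-\ell)\pi(1)=\int(t-\ell)q_k\,d\mu=a_kb_k\int P_k^{1,0}\,d\mu<0. \]
Thus $\rho_{k+1}<0$, and \eqref{bound1} is false for this $s$ and for all slightly smaller ones.

\subsection{An example}

Let $n=22$, $k=2$, and $\ell=-1/2$, so that $\ell<t_{3,1}=-1/\sqrt8$. Here $t_{2,2}^{1,0}=1/6$ and $q_2=(t+1/8)(t-1/4)$. For $s=1/4$, Theorem \ref{nokrein} gives $\mathcal{A}(22;[-1/2,1/4])\leq891$ and
\[ \mathcal{E}(22,891,-1/2;h)\geq891\bigl(42\,h(-1/2)+512\,h(-1/8)+336\,h(1/4)\bigr). \]
These are the cardinality and the energy of the known sharp configuration of $891$ points \cite[Table 1]{CK}, so both bounds are attained.

\begin{thebibliography}{99}

\bibitem{BBDHSS} S.\,Borodachov, P.\,Boyvalenkov, P.\,Dragnev, D.\,Hardin, E.\,Saff, and M.\,Stoyanova, Bounds on energy and potentials of discrete measures on the sphere, arXiv:2412.07442.

\bibitem{BCDG} P.\,Boyvalenkov, D.\,Cherkashin, P.\,Dragnev, and P.\,Grabner, Levenshtein-type bounds for $(a,b)$-avoiding spherical codes, arXiv:2611.08709.

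\bibitem{BDHSS-CA} P.\,Boyvalenkov, P.\,Dragnev, D.\,Hardin, E.\,Saff, and M.\,Stoyanova, Universal lower bounds for potential energy of spherical codes, \emph{Constr. Approx.} 44 (2016), 385--415.

\bibitem{BDHSS} P.\,Boyvalenkov, P.\,Dragnev, D.\,Hardin, E.\,Saff, and M.\,Stoyanova, On spherical codes with inner products in a prescribed interval, \emph{Des. Codes Cryptogr.} 87 (2019), 299--315. Statement numbers refer to arXiv:1801.07334.

\bibitem{CK} H.\,Cohn and A.\,Kumar, Universally optimal distribution of points on spheres, \emph{J. Amer. Math. Soc.} 20 (2007), 99--148.

\bibitem{CW} H.\,Cohn and J.\,Woo, Three-point bounds for energy minimization, \emph{J. Amer. Math. Soc.} 25 (2012), 929--958.

\bibitem{DGS} P.\,Delsarte, J.-M.\,Goethals, and J.\,J.\,Seidel, Spherical codes and designs, \emph{Geom. Dedicata} 6 (1977), 363--388.

\bibitem{Gas} G.\,Gasper, Linearization of the product of Jacobi polynomials, II, \emph{Canad. J. Math.} 22 (1970), 582--593.

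\bibitem{GIT} D.\,V.\,Gorbachev, V.\,I.\,Ivanov, and S.\,Yu.\,Tikhonov, Chebyshev systems and Sturm oscillation theory for discrete polynomials, arXiv:2501.02358.

\bibitem{KL} G.\,A.\,Kabatiansky and V.\,I.\,Levenshtein, Bounds for packings on a sphere and in space, \emph{Probl. Inform. Transm.} 14 (1978), 1--17.

\bibitem{Lev} V.\,I.\,Levenshtein, Universal bounds for codes and designs, \emph{Handbook of Coding Theory}, V.\,S.~Pless and W.\,C.~Huffman, Eds., Elsevier, 1998, 499--648.

\bibitem{Sch} I.\,J.\,Schoenberg, Positive definite functions on spheres, \emph{Duke Math. J.} 9 (1942), 96--108.

\bibitem{Sze} G.\,Szeg\H{o}, \emph{Orthogonal Polynomials}, Amer. Math. Soc. Colloq. Publ. 23, Providence, RI, 1939.

\bibitem{W} D.\,V.\,Widder, \emph{The Laplace Transform}, Princeton University Press, 1941.

\bibitem{Y} V.\,A.\,Yudin, Minimal potential energy of a point system of charges, \emph{Discrete Math. Appl.} 3 (1993), 75--81.

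\end{thebibliography}
\end{document}
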